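\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Random quantum circuits scramble all subsystems simultaneously\\ in optimal depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

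\begin{abstract}
Brown and Fawzi showed that a random circuit of depth $O(\log^3 n)$ on $n$ qubits leaves subsystems of up to $fn$ qubits close to maximally mixed, for a small constant $f$. The depth has since been lowered to $O(\log n)$. For a guarantee that covers all subsystems at once, however, $f$ has stayed at the Gilbert--Varshamov value, about $0.189$.

We prove that, with high probability, a single circuit of $O(n\log n)$ Haar random two-qubit gates and depth $O(\log n)$ brings \emph{every} subsystem of at most $(1/2-\eps)n$ qubits close to maximally mixed in trace norm. The fraction $1/2$ and the order of the depth are both optimal, and no Clifford circuit of any depth can pass the fraction $1/3$. The result follows from a decoupling theorem that holds for exponentially many channels simultaneously. It also holds on expanders, on $d$-dimensional grids in depth $O(n^{1/d})$, and for Clifford gates with any positive density of $\mathsf T$ gates. The same circuits encode approximate quantum codes that correct adversarial erasures up to the quantum Singleton bound.
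\end{abstract}

\section{Introduction}

A unitary scrambles a state if the output looks maximally mixed on subsystems of linear size. For a random unitary, the order of the quantifiers matters. One can fix a subsystem and ask that most circuits scramble it. One can also ask that most circuits scramble all subsystems, so that an observer who knows the circuit still cannot find a subsystem that reveals anything. The second property is the one needed against adversarial erasures. A Haar random unitary has it up to half of the system, by concentration of measure. We show that random circuits acquire it as soon as causality allows, up to a constant factor in the depth.

\subsection{Strong scrambling, decoupling and erasure codes}

Brown and Fawzi \cite{BF12} considered $O(n\log^2 n)$ gates applied to random pairs of qubits, a circuit of depth $O(\log^3 n)$. They proved scrambling for subsets of size $fn$ whenever $h(f)+f\log 3<\frac12\log 3$, where $h$ is the binary entropy. Their argument bounds the total mass of the low-weight Pauli coefficients, so it treats all these subsets together. In \cite{BF13} they reached the Gilbert--Varshamov condition $h(f)+f\log3<1$, that is, $f\approx0.189$. Anand, Gorokhovsky, Hritz and Sun \cite{AGHS26} recently attained the Gilbert--Varshamov bound in depth $O(\log n)$. The decoupling theorem of \cite{BF15}, which uses $O(n\log^2n)$ gates, allows any $f<1/2$, but only for a subset fixed in advance.

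These results use second moments, so they apply equally to random Clifford gates. This limits what the method can prove. A marginal of a stabilizer state is either maximally mixed or at distance at least $1$ from maximally mixed in trace norm. By the shadow bound of Rains \cite{Rai99}, a pure state of $n$ qubits can have all its marginals of size $\ell$ maximally mixed only if $\ell\le n/3+O(1)$. Simultaneous scrambling with $f>1/3$ is therefore false for every Clifford circuit acting on $|0^n\rangle$.

Shallow approximate designs do not give the property either. Circuits of depth $O(\log n)$ on a line form designs of any fixed order with inverse polynomial relative error \cite{SHH25,Li26}, yet they create only $O(\log n)$ entanglement across a cut of the line. Designs with exponentially small error suffice, by the moment method, but all-to-all random circuits need $\Theta(n^2)$ gates to reach that relative error \cite{Li26}. Guo, Shi, Zhou and Zhao \cite{GSZZ25} use designs to construct states whose marginals are close to maximally mixed in Hilbert--Schmidt norm. For subsets of linear size, that norm controls the trace norm only when the error is exponentially small.

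Approximate codes are known to surpass the limits on exact codes. This has been shown for Haar random and related ensembles \cite{MTW25,VAPYC26}. Bergamaschi \cite{Ber23} gave structured, efficiently decodable qubit codes that approach the Singleton bound against adversarial erasures. To our knowledge, nothing of this kind was known for random circuits of polylogarithmic depth.

Our results are as follows.
\begin{itemize}
\item A random circuit of $O(n\log n)$ gates and depth $O(\log n)$ decouples any $2^{O(n)}$ prescribed channels simultaneously. The entropic condition is the one for Haar random unitaries \cite{DBWR14}, up to $\eps n$ (Theorem~\ref{thm:main}). Even for one channel, this removes a factor $\log n$ from the gate count of \cite{BF15}.
\item With high probability, all subsets of at most $(1/2-\eps)n$ qubits are scrambled at once (Corollary~\ref{cor:scr}).
\item The circuit approximately protects against every pattern of $fn$ erasures at any rate below $1-2f$. With entanglement assistance, any rate below $1-f$ is achieved (Corollary~\ref{cor:codes}).
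\end{itemize}

\subsection{Black holes and lattices}

In the model of Hayden and Preskill \cite{HP07}, a message falls into an old black hole and is recovered from slightly more radiation than its own size. Sekino and Susskind \cite{SS08} conjectured that the required scrambling takes logarithmic time. For a message of constant size and randomly selected output qubits, \cite{BF12} obtained depth $O(\log n)$ on the complete graph and $O(n^{1/d}\log^2n)$ in a $d$-dimensional lattice model. That paper also asked about strong scrambling on lattices. Harrow and Mehraban \cite{HM23} later showed that a structured family of lattice circuits forms approximate designs in depth $O(n^{1/d})$.
\begin{itemize}
\item All the results above hold for gates on uniformly random edges of the $d$-dimensional grid, in the optimal depth $O(n^{1/d})$. A message of $m$ qubits, with $m$ possibly linear in $n$, can be retrieved from \emph{any} $m+\eps n$ output qubits (Section~\ref{sec:bh}).
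\end{itemize}

\subsection{Proof technique}

A direct union bound over subsets cannot work. With $O(n\log n)$ gates, a given qubit is left untouched with probability $n^{-O(1)}$, so the failure probability for one subset is far from exponentially small.

We instead split the action of the circuit on traceless operators into two parts, by sorting its Pauli paths. The first part contains the paths that keep returning to strings with many empty blocks. A second-moment calculation shows that its contribution to the output is small in trace norm. This is one event, which does not depend on the subset. The second part contains the paths that avoid such strings for a long stretch. Its matrix elements have moments of every fixed order that are at most $2^{\delta n}$ times the Haar scale, and this is enough for a union bound.

The splitting and the moment bound for the truncated circuit are the new ingredients. The moment bound comes from a Nash-type iteration, as used for Markov chains in \cite{DS96}, and from the near orthogonality of permutation operators, as used in \cite{BHH16}. The second-moment part builds on the Pauli chain of \cite{ODP07,HL09}, the decomposition by minimum weight in \cite{BF12}, and the biased walk on subsets in \cite{DHB22}. Orthogonality of Pauli paths is used as in \cite{AGLLV23}.

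\section{Preliminaries}

\subsection{Generalities}

The system $A$ consists of $n$ qubits, and all other systems are finite dimensional. We write $\log$ for the base $2$ logarithm and $\|\cdot\|_p$ for Schatten norms. For a random variable, $\|x\|_{L_k}=(\E|x|^k)^{1/k}$.

Operators on $A$ form a Hilbert space with inner product $\langle X,Y\rangle=\tr X^\dagger Y$. The operators $2^{-n/2}\sigma_\nu$, for $\nu\in\{0,1,2,3\}^n$, form its orthonormal Pauli basis. The weight $w(\nu)$ is the number of nonzero entries of $\nu$. The map $\cD(X)=2^{-n}\tr(X)\,I$ is the orthogonal projector onto the identity.

The conditional collision entropy is
\[
H_2(A|R)_\rho=\sup_{\zeta_R}\ -\log\big\|\zeta_R^{-1/4}\rho_{AR}\,\zeta_R^{-1/4}\big\|_2^2 ,
\]
where $\zeta_R$ ranges over states of full rank. The Choi state of a channel $\cN:A\to E$ is $\omega_{A'E}=(\id\otimes\cN)(\Phi_{A'A})$, where $\Phi$ is maximally entangled. As in \cite{DBWR14}, we use H\"older's inequality in the form
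\begin{equation}\label{eq:holder}
\|Y\|_1^2\le \tr(\zeta)\,\|\zeta^{-1/4}Y\zeta^{-1/4}\|_2^2\qquad(\zeta>0).
\end{equation}

\subsection{Random quantum circuits}\label{sec:model}

We use the sequential model of \cite{BF12}. Each step picks a uniformly random edge $e$ of a graph $G$ on $[n]$ and applies a gate $g$ with law $\mu$ to it. All choices are independent.

\paragraph{Graphs.} The graph $G$ is either complete, or connected with maximum degree at most a constant $\Delta$. Put $\Lambda=2$ in the first case and $\Lambda=\Delta+1$ in the second. We assume that there are constants $\alpha\in[0,1]$ and $\kappa\in(0,1]$ such that every $Z$ with $\emptyset\ne Z\ne[n]$ satisfies
\begin{equation}\label{eq:iso}
\Prob\{e\text{ has exactly one end in }Z\}\ \ge\ \frac{\kappa}{n}\,\min\{|Z|,n-|Z|\}^{\alpha}.
\end{equation}
The relevant time scale is
\[
\tau_0=\sum_{y=1}^n y^{-\alpha},\qquad\text{which satisfies}\quad \ln n\le\tau_0\le n .
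\]
The complete graph and bounded-degree expanders have $\alpha=1$ and $\tau_0=\Theta(\log n)$. The $d$-dimensional cubic grid has $\alpha=1-1/d$, by the edge-isoperimetric inequality \cite{BL91}, and $\tau_0=\Theta(n^{1/d})$.

\paragraph{Gates.} We assume two properties of $\mu$.
\begin{enumerate}
\item It is an exact unitary $2$-design on two qubits.
\item The elements $g^{-1}g'$, for $g,g'$ in its support, generate a dense subgroup of $U(4)$ modulo phases.
\end{enumerate}
The Haar measure has both properties. So does a uniform two-qubit Clifford gate followed, with any fixed probability in $(0,1)$, by a $\mathsf T$ gate on the first qubit.

\paragraph{The Pauli chain.} Let $\cG(X)=gXg^\dagger$ be the action of one step. Its matrix $\cG(\lambda,\nu)$ in the Pauli basis is real and orthogonal. By the $2$-design property and Schur orthogonality,
\begin{equation}\label{eq:orth}
\E\big[\cG(\lambda,\nu)\,\cG(\lambda,\nu')\big]=\delta_{\nu\nu'}P(\nu,\lambda).
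\end{equation}
Here $P$ is the transition matrix of the following Markov chain. Pick a random edge $e$. If $\nu_e=00$, do nothing. Otherwise replace $\nu_e$ by a uniformly random one of the $15$ nonzero pairs. The matrix $P$ is symmetric, and the nonzero strings form a closed set. We write $\Prob_\nu$ for the law of the chain $(\nu_v)_{v\ge0}$ started at $\nu$.

Throughout, ``$n$ large'' means larger than a threshold that depends only on $\Lambda,\kappa,\mu$ and the constants fixed in the statement.

\section{Simultaneous decoupling, scrambling and error correction}

We first prove the decoupling theorem for sequential circuits. We then bound their depth and apply the theorem to partial traces.

\subsection{Sequential random circuit}

\begin{theorem}\label{thm:main}
Fix $0<\eps<1$ and $a>0$. There is a constant $C=O(\Lambda^4\kappa^{-1}\eps^{-2})$ such that the following holds for $n$ large. Let $\tau_0\le\tau\le n$, and let $U$ be a random circuit with $t\ge Cn\tau$ gates. Fix a state $\rho_{AR}$ and at most $2^{an}$ channels $\cN_i:A\to E_i$, with Choi states $\omega^i$. Then with probability at least $1-e^{-\tau}$, for all $i$ simultaneously,
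\[
\big\|(\cN_i\otimes\id)(U\rho_{AR}U^\dagger)-\omega^i_{E_i}\otimes\rho_R\big\|_1
\le e^{-\tau}+2^{\eps n}\,2^{-\frac12H_2(A|R)_\rho-\frac12H_2(A'|E_i)_{\omega^i}} .
\]
\end{theorem}

On the complete graph, $\tau$ can be any sufficiently large constant multiple of $\ln n$. Then $t=O(n\log n)$ gates suffice and $e^{-\tau}$ is an arbitrary inverse polynomial. The theorem rests on the following decomposition of the map $\cU(X)=UXU^\dagger$.

\begin{theorem}\label{thm:split}
Fix $0<\delta<1$ and an even integer $k\ge2$. There is a constant $C=O(\Lambda^4\kappa^{-1}\delta^{-2})$ such that, for $n$ large, $\tau_0\le\tau\le n$ and $t\ge Cn\tau$, one can write $\cU=\cD+\cS+\cF$ with the following properties.
\begin{enumerate}
\item[(a)] $\E\,\cS^\dagger\cS$ is diagonal in the Pauli basis and has trace at most $e^{-4\tau}$.
\item[(b)] $\|\langle X,\cF Y\rangle\|_{L_k}\le2^{-(1-\delta)n}\|X\|_2\|Y\|_2$ for all fixed operators $X,Y$.
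\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:split} with $\delta=\eps/2$ and an even $k\ge(a+3)/\delta$. We have $(\cN_i\cD\otimes\id)(\rho)=\omega^i_{E_i}\otimes\rho_R$, and channels do not increase the trace norm. So the error for channel $i$ is at most $\|Y\|_1+\|Y_i\|_1$, where
\[
Y=(\cS\otimes\id)(\rho),\qquad Y_i=(\cN_i\cF\otimes\id)(\rho).
\]

\emph{The term $Y$.} Restrict $R$ to the support of $\rho_R$. Write $\rho=2^{-n}\sum_\nu\sigma_\nu\otimes\rho_\nu$, with $\rho_\nu=\tr_A[\sigma_\nu\rho]$. Since $-\rho_R\le\rho_\nu\le\rho_R$, we have $\rho_\nu=\rho_R^{1/2}O_\nu\rho_R^{1/2}$ with $\|O_\nu\|_\infty\le1$. H\"older's inequality then gives $\|\rho_R^{-1/4}\rho_\nu\rho_R^{-1/4}\|_2\le1$. Use \eqref{eq:holder} with $\zeta=I\otimes\rho_R$. The cross terms vanish in expectation by (a), so
\[
\E\|Y\|_1^2\le2^n\cdot4^{-n}\sum_\nu\E\|\cS\sigma_\nu\|_2^2=\tr\E\,\cS^\dagger\cS\le e^{-4\tau}.
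\]
Hence $\|Y\|_1\le e^{-\tau}$ except with probability $e^{-2\tau}$.

\emph{The terms $Y_i$.} Fix $i$ and states $\zeta_E,\zeta_R$ of full rank. A tilde will denote multiplication on both sides by $\zeta_E^{-1/4}$ or $\zeta_R^{-1/4}$, as appropriate. In particular $\tilde\cN(X)=\zeta_E^{-1/4}\cN_i(X)\zeta_E^{-1/4}$. Take orthonormal operator bases $(F_p)$ on $E_i$ and $(F'_q)$ on $R$. Put $X_p=\tilde\cN^\dagger(F_p)$ and write $\tilde\rho=\sum_qX'_q\otimes F'_q$. Then
\[
\sum_p\|X_p\|_2^2=\sum_{x,y\in\{0,1\}^n}\|\tilde\cN(|x\rangle\langle y|)\|_2^2=4^n\|\tilde\omega^i\|_2^2,
\qquad \sum_q\|X'_q\|_2^2=\|\tilde\rho\|_2^2 .
\]
By \eqref{eq:holder} with $\zeta=\zeta_E\otimes\zeta_R$, we have $\|Y_i\|_1^2\le\sum_{p,q}|\langle X_p,\cF X'_q\rangle|^2$. The triangle inequality in $L_{k/2}$ and (b) give
\[
\big\|\,\|Y_i\|_1\big\|_{L_k}\le2^{\delta n}\|\tilde\omega^i\|_2\,\|\tilde\rho\|_2 .
\]
Optimizing over $\zeta_E$ and $\zeta_R$ turns the right side into $2^{\delta n}D_i$, where $D_i=2^{-\frac12H_2(A|R)_\rho-\frac12H_2(A'|E_i)_{\omega^i}}$. By Markov's inequality, $\|Y_i\|_1>2^{2\delta n}D_i$ has probability at most $2^{-k\delta n}\le2^{-(a+3)n}$.

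The total failure probability is at most $e^{-2\tau}+2^{-3n}\le e^{-\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
\emph{Blocks.} Put $\gamma=\delta/(4\Lambda)$. Choose an even integer $b$, independent of $n$, such that
\begin{equation}\label{eq:b}
2^b\ge2k^2,\qquad(4\cdot k!)^{1/b}\le2^{\delta/4},\qquad2^{b/2}\ge2/\gamma .
\end{equation}
Partition $[n]$ into $L$ connected blocks with sizes between $b$ and $\Lambda b$, so that $n/(\Lambda b)\le L\le n/b$. This is immediate for the complete graph. Otherwise take a rooted spanning tree, and repeatedly remove the subtree of a deepest vertex whose subtree has at least $b$ vertices. Each removed subtree has at most $\Delta b$ vertices. Join the remaining vertices, of which there are fewer than $b$, to the last subtree removed.

Call a string \emph{sparse} if it is identically zero on more than $\gamma L$ blocks, and \emph{dense} otherwise. Let $Q$ be the orthogonal projector onto the span of the $\sigma_\nu$ with $\nu$ dense.

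\emph{Epochs.} Set
\begin{equation}\label{eq:params}
c=\frac{\gamma}{8\Lambda},\qquad K=\frac{10}{c},\qquad s=\Big\lceil\frac{160Kn\tau}{\kappa}\Big\rceil,\qquad J=4\Big\lceil\frac{32}{c}\Big\rceil+1 .
\end{equation}
Then $Js\le Cn\tau$ for a constant $C$ of the stated order. For $1\le i\le J$, epoch $i$ is the time interval $[(i-1)s,is]$. Let $\cG_v$ be the action of gate $v$, and define
\[
\cU_i=\cG_{is}\cdots\cG_{(i-1)s+1},\qquad \cK_i=Q\,\cG_{is}\,Q\cdots Q\,\cG_{(i-1)s+1}\,Q .
\]
Let $\cU_{>i}$ be the action of all gates after time $is$. Put $\cS_0=\id-\cD$ and $\cS_i=(\cU_i-\cK_i)\cS_{i-1}$. Since $\cU\cS_0=\cU-\cD$, telescoping gives $\cU=\cD+\cS+\cF$ with
\[
\cS=\cU_{>J}\,\cS_J,\qquad \cF=\sum_{i=1}^J\cU_{>i}\,\cK_i\,\cS_{i-1}.
\]

\emph{Property (a).} Call a path $(\nu_0,\dots,\nu_{Js})$ \emph{bad} if $\nu_0\ne0$ and every epoch contains a time $v$ with $\nu_v$ sparse. A matrix element of $\cS_J$ is the sum of $\prod_v\cG_v(\nu_v,\nu_{v-1})$ over the bad paths with given endpoints. Thus an entry of $\E\,\cS^\dagger\cS=\E\,\cS_J^\dagger\cS_J$ is a sum over pairs of bad paths with a common final string. Apply \eqref{eq:orth} to one gate at a time, starting from the last. Only pairs of identical paths contribute. So the matrix is diagonal, with trace $\sum_{\nu\ne0}\Prob_\nu\{\text{the path is bad}\}$. Theorem~\ref{thm:chain} bounds this sum by $e^{-4\tau}$.

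\emph{Property (b).} The map $\cK_i$ is independent of the pair $(\cU_{>i},\cS_{i-1})$, and these two maps have operator norms at most $1$ and $2^{i-1}$. Condition on the pair and apply Theorem~\ref{thm:flat} to $\cK_i$. Summing over $i$ gives
\[
\|\langle X,\cF Y\rangle\|_{L_k}\le2^{J+1}\,2^{-(1-3\delta/4)n}\|X\|_2\|Y\|_2 .
\]
Since $J$ is a constant, (b) follows for $n$ large.
\end{proof}

\subsection{Parallelizing the circuit}

Place each gate in the first layer after all earlier gates that share a qubit with it. The following bound uses standard path counting, as in \cite{BF12}.

\begin{proposition}\label{prop:depth}
For $\tau\ge\ln n$, a random circuit of $t$ gates has depth $O(\Lambda t/n+\tau)$ except with probability $e^{-\tau}$.
\end{proposition}

\begin{proof}
A random edge meets a given edge with probability at most $4\Lambda/n$. If the depth is at least $D$, there is a subsequence of $D$ gates in which consecutive gates share a qubit. This has probability at most
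\[
\binom tD\Big(\frac{4\Lambda}n\Big)^{D-1}\le n\Big(\frac{4e\Lambda t}{nD}\Big)^D .
\]
For $D\ge\max\{4e^2\Lambda t/n,\,2\tau\}$, the right side is at most $ne^{-2\tau}\le e^{-\tau}$.
\end{proof}

With $t=\lceil Cn\tau\rceil$, the circuits of Theorem~\ref{thm:main} therefore have depth $O(\tau)$ with high probability.

\subsection{Strong scrambling and quantum error correcting codes}

In this subsection, fix $0<\eps<1/2$ and let $C$ be the constant of Theorem~\ref{thm:main} for $\eps/2$. Let $n$ be large, $\tau_0\le\tau\le n$ and $t\ge Cn\tau$. Put
\[
\eta=e^{-\tau}+2^{-\eps n/2}.
\]
We apply the theorem with $a=1$ to the partial traces $\tr_{S^c}$, for all $S\subseteq[n]$. The Choi state of $\tr_{S^c}$ has purity $2^{|S|-n}$. Choosing $\zeta$ maximally mixed gives $H_2(A'|S)\ge n-2|S|$. Hence, with probability at least $1-e^{-\tau}$,
\begin{equation}\label{eq:subsets}
\Big\|(U\rho U^\dagger)_{SR}-\frac{I}{2^{|S|}}\otimes\rho_R\Big\|_1\le\eta
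\qquad\text{for all $S$ with}\quad H_2(A|R)_\rho+n-2|S|\ge2\eps n .
\end{equation}
When $R$ is trivial, $H_2(A|R)\ge0$, and we obtain the following.

\begin{corollary}\label{cor:scr}
For any fixed initial state $\rho$, with probability at least $1-e^{-\tau}$,
\[
\max_{|S|\le(1/2-\eps)n}\ \Big\|(U\rho U^\dagger)_S-\frac I{2^{|S|}}\Big\|_1\le\eta .
\]
\end{corollary}

For coding, let the first $m$ input qubits carry the message and be maximally entangled with $R$. In the \emph{unassisted} setting, the other inputs are in the state $|0\rangle$. In the \emph{assisted} setting, they are maximally entangled with a system held by the receiver.

\begin{corollary}\label{cor:codes}
In either setting, the following holds with probability at least $1-e^{-\tau}$. For every set $S$ satisfying
\[
m+2|S|\le(1-2\eps)n\quad\text{(unassisted)},\qquad m+|S|\le(1-\eps)n\quad\text{(assisted)},
\]
there is a decoder that recovers the message after the erasure of $S$, with entanglement fidelity at least $1-\eta$.
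\end{corollary}

\begin{proof}
Choosing $\zeta_R$ maximally mixed gives $H_2(A|R)\ge-m$ in the unassisted setting and $H_2(A|R)\ge n-2m$ in the assisted one. So \eqref{eq:subsets} applies to every such $S$. The state of $SR$ is purified by the systems that the receiver holds. By the Fuchs--van de Graaf inequality and Uhlmann's theorem, a channel on these systems restores the maximally entangled state with overlap at least $(1-\eta/2)^2\ge1-\eta$.
\end{proof}

The set $S$ may be chosen after the circuit is revealed. For $|S|=fn$, the two conditions give rates approaching $1-2f$ and $1-f$. These are the unassisted and assisted Singleton bounds, and also the corresponding capacities of the erasure channel.

\section{Black hole retrieval and optimality}\label{sec:bh}

\subsection{Retrieval from arbitrary outputs}

The assisted setting is the Hayden--Preskill protocol, with the early radiation as the receiver's system. The qubits in $S$ remain inside the black hole. Corollary~\ref{cor:codes} says that, for most circuits, \emph{every} set of at least $m+\eps n$ output qubits allows retrieval. By Proposition~\ref{prop:depth}, the depth is $O(\log n)$ on the complete graph and on expanders, and $O(n^{1/d})$ on the $d$-dimensional grid. For a constant-size message and a random set of outputs, \cite{BF12} needs only a constant number of extra qubits, which our statement does not recover.

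\subsection{Lower bounds}

\emph{Depth.} Let $U$ be any circuit of depth $D$ on $G$, and consider the conjugate under $U$ of $\sigma_3$ on one qubit. This observable is traceless, has norm $1$, and has expectation $1$ in $U|0^n\rangle$. The marginal on its support is therefore at distance at least $1$ from maximally mixed. The support has at most $2^D$ qubits, and at most $(2D+1)^d$ on the grid. Scrambling a constant fraction of the qubits thus requires $D=\Omega(\log n)$ in general and $D=\Omega(n^{1/d})$ on the grid.

\emph{Size.} On the complete graph, $o(n\log n)$ random gates leave some qubit untouched with high probability. The gate count is therefore optimal for this model.

\emph{Fraction.} If the global state is pure and $|S|>n/2$, the marginal on $S$ has rank at most $2^{|S|-1}$. It is then at distance at least $1$ from maximally mixed, so $1/2$ cannot be increased in Corollary~\ref{cor:scr}.

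\section{Outlook}

Our codes are evaluated on a maximally entangled message, as in \cite{BF12}. We do not prove a diamond norm bound, and the decoders need not be efficient. The construction in \cite{Ber23} has efficient decoding, and it is open whether shallow random circuits can match this.

The loss $2^{\eps n}$ in Theorem~\ref{thm:main} comes from working with blocks of constant size. It would be useful to know how small it can be made in depth $O(\log n)$. Another question is whether these circuits attain the quantum Hamming bound against general errors, as Haar random codes do \cite{MTW25}. That seems to require operator norm estimates that do not follow from Theorem~\ref{thm:split}(b).

\appendix

\section{Higher moments of the truncated circuit}

Both appendices use the blocks and parameters from the proof of Theorem~\ref{thm:split}. An operator is called dense if it lies in the range of $Q$. Put $\Gamma=2^{-kn(1-3\delta/4)}$.

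\begin{theorem}\label{thm:flat}
Let $\cK=Q\cG_sQ\cdots Q\cG_1Q$. For $n$ large and $\|X\|_2=\|Y\|_2=1$, we have $\E|\langle X,\cK Y\rangle|^k\le2\Gamma$.
\end{theorem}

We work in the $k$-fold tensor power of the space of operators, with Hilbert norm $\|\cdot\|$. Let $\cM=\E\,\cG^{\otimes k}$. For $B\subseteq[n]$, let $\Pi_B$ be the average of the $k$-fold conjugation action over Haar random unitaries on $B$. It is the orthogonal projector onto the vectors invariant under that action. Projectors of different blocks commute. Define
\[
\Sigma=\sum_{|\cA|\le\gamma L}\ \prod_{B\notin\cA}\Pi_B ,
\]
where $\cA$ ranges over sets of blocks and $B$ over blocks. The first lemma shows that $\cM$ contracts a vector unless it has weight on $\Sigma$. The second shows that products of dense operators have very little such weight.

\begin{lemma}\label{lem:nash}
There is $\beta\in(0,1]$, independent of $n$, such that every vector $W$ satisfies
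\[
\|\cM W\|^2\le(1-\beta)\|W\|^2+\beta\langle W,\Sigma W\rangle .
\]
The same holds with $\cM^\dagger$ in place of $\cM$.
\end{lemma}

\begin{proof}
Let $\cM_e$ be the average of $\cG^{\otimes k}$ given the edge $e$. Then $\cM_e\Pi_e=\Pi_e\cM_e=\Pi_e$. Suppose that $\|\cM_eW\|=\|W\|$. By strict convexity, all gates in the support of $\mu$ map $W$ to the same vector. So $W$ is fixed by every $g^{-1}g'$, and by density $\Pi_eW=W$. These operators act nontrivially only on a space of fixed dimension, so $\theta=1-\|\cM_e-\Pi_e\|^2$ is a positive constant. By convexity,
\begin{equation}\label{eq:edge}
\|\cM W\|^2\le\E_e\|\cM_eW\|^2\le\|W\|^2-\theta\,\E_e\langle W,(1-\Pi_e)W\rangle .
\end{equation}
The same bound holds for $\cM^\dagger$, since $\|\cM_e^\dagger-\Pi_e\|=\|\cM_e-\Pi_e\|$.

The two-qubit unitaries on the edges of a connected graph $F$ generate all unitaries on its vertex set $V(F)$. So $\sum_{e\in F}(1-\Pi_e)$ and $1-\Pi_{V(F)}$ have the same kernel. There are finitely many connected graphs with at most $\Lambda b+1$ vertices. Hence there is a constant $\theta'>0$ such that all of them satisfy
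\[
\theta'\,(1-\Pi_{V(F)})\le\sum_{e\in F}(1-\Pi_e).
\]
Let $\cH=\sum_B(1-\Pi_B)$, summed over blocks. We claim that
\begin{equation}\label{eq:energy}
\theta'\cH\le\Lambda n\,\E_e(1-\Pi_e).
\end{equation}
For bounded degree, take $F$ to be the subgraph induced by $B$ and sum over blocks, using that $G$ has at most $\Delta n$ edges. For the complete graph, take $F$ to be the star joining $B$ to a vertex $l\notin B$, and note that $1-\Pi_B\le1-\Pi_{B\cup\{l\}}$. Average over the at least $n/2$ choices of $l$ and sum over blocks. Each edge occurs at most twice, so $\theta'\cH\le\frac4n\binom n2\E_e(1-\Pi_e)$. This proves \eqref{eq:energy}.

Let $\Pi$ be the spectral projector of $\cH$ for eigenvalues at most $\gamma L$. Then $\cH\ge\gamma L(1-\Pi)$. Also $\Pi\le\Sigma$, as one sees by diagonalizing the $\Pi_B$ together. Combining \eqref{eq:edge}, \eqref{eq:energy} and $L\ge n/(\Lambda b)$ gives
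\[
\|\cM W\|^2\le\|W\|^2-\beta\langle W,(1-\Pi)W\rangle,\qquad \beta=\min\{1,\ \theta\theta'\gamma/(\Lambda^2b)\},
\]
and likewise for $\cM^\dagger$. The lemma follows from $\Pi\le\Sigma$.
\end{proof}

\begin{lemma}\label{lem:overlap}
If $X_1,\dots,X_k$ are dense and $\|X_i\|_2\le1$, then $W=X_1\otimes\cdots\otimes X_k$ satisfies $\langle W,\Sigma W\rangle\le\Gamma$.
\end{lemma}

\begin{proof}
Consider a block $B$, of dimension $D=2^{|B|}\ge2k^2$. By Schur--Weyl duality, the invariant vectors on $B$ are spanned by the operators $V_\pi$ that permute the $k$ copies of $B$. Their inner products are $\langle V_\pi,V_{\pi'}\rangle=D^{\mathrm{cyc}(\pi^{-1}\pi')}$, where $\mathrm{cyc}$ counts cycles. After division by $D^k$, the Gram matrix has unit diagonal and off-diagonal row sums
\[
\prod_{i=1}^{k-1}(1+i/D)-1\le e^{1/4}-1<\tfrac12 .
\]
Its eigenvalues are thus at least $1/2$, which gives
\[
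\Pi_B\le2D^{-k}\sum_\pi|V_\pi\rangle\langle V_\pi| .
\]
Fix $\cA$ with $|\cA|\le\gamma L$. Any collection of at most $\gamma L$ blocks contains at most $\gamma L\Lambda b\le\delta n/4$ qubits. Taking the tensor product over $B\notin\cA$ therefore gives
\begin{equation}\label{eq:network}
\Big\langle W,\prod_{B\notin\cA}\Pi_B\,W\Big\rangle\le2^L\,2^{-kn(1-\delta/4)}\sum_{(\pi_B)}\Big\|\Big(\bigotimes_{B\notin\cA}\langle V_{\pi_B}|\otimes\id_{\cA}\Big)W\Big\|^2 .
\end{equation}

View $X_i$ as a tensor with one row index and one column index for each block. The vector inside the last norm is a tensor network with vertices $X_1,\dots,X_k$. On a block $B\notin\cA$, the permutation $\pi_B$ joins row indices to column indices. On the blocks of $\cA$, the indices stay open. The network has a loop at $X_i$ exactly on the blocks where $\pi_B(i)=i$. Let $F_i$ be the union of these blocks. Contracting the loops replaces $X_i$ by $\tr_{F_i}X_i$.

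If $F_i$ consists of more than $\gamma L$ blocks, every dense string is nonzero somewhere on $F_i$, so $\tr_{F_i}X_i=0$. Otherwise $\|\tr_{F_i}X_i\|_2^2\le2^{|F_i|}\le2^{\delta n/4}$.

A network without loops has Euclidean norm at most the product of the norms of its vertices. Indeed, merging two vertices along all their shared indices is a matrix product. This operation is submultiplicative in $\|\cdot\|_2$ and creates no loop. So each term of the sum in \eqref{eq:network} is at most $2^{k\delta n/4}$.

There are at most $(k!)^L$ terms and at most $2^L$ sets $\cA$. By \eqref{eq:b} and $L\le n/b$,
\[
\langle W,\Sigma W\rangle\le(4\cdot k!)^L\,2^{-kn(1-\delta/2)}\le\Gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $\cM_Q=Q^{\otimes k}\cM Q^{\otimes k}$, so that $\E\,\cK^{\otimes k}=\cM_Q^s$. Put $\hat X=X^{\otimes k/2}\otimes(X^\dagger)^{\otimes k/2}$ and define $\hat Y$ in the same way. Since $\cK$ commutes with taking adjoints of operators,
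\begin{equation}\label{eq:cs}
\E|\langle X,\cK Y\rangle|^k=\langle\hat X,\cM_Q^s\hat Y\rangle\le\big\|(\cM_Q^\dagger)^{\lceil s/2\rceil}\hat X\big\|\ \big\|\cM_Q^{\lfloor s/2\rfloor}\hat Y\big\| .
\end{equation}
Let $W_u=\cM_Q^uQ^{\otimes k}\hat Y$. This vector is an average of tensor products of $k$ dense operators of norm at most $1$. The function $W\mapsto\langle W,\Sigma W\rangle$ is convex, so Lemma~\ref{lem:overlap} gives $\langle W_u,\Sigma W_u\rangle\le\Gamma$. Lemma~\ref{lem:nash} then gives
\[
\|W_{u+1}\|^2\le(1-\beta)\|W_u\|^2+\beta\Gamma,\qquad\text{so}\qquad\|W_u\|^2\le(1-\beta)^u+\Gamma .
\]
This is at most $2\Gamma$ once $u\ge kn/\beta$. Since $s\ge n\ln n$, that holds for $u=\lfloor s/2\rfloor$ when $n$ is large. The same argument applies to $\cM_Q^\dagger$ and $\hat X$. Substituting both bounds into \eqref{eq:cs} finishes the proof.
\end{proof}

\section{The Markov chain estimate}

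\begin{theorem}\label{thm:chain}
For $n$ large,
\[
\sum_{\nu\ne0}\Prob_\nu\{\text{each of the $J$ epochs contains a time $v$ with $\nu_v$ sparse}\}\le e^{-4\tau}.
\]
\end{theorem}

We sort paths by their minimum weight $j$. There are $N_j=3^j\binom nj$ strings of weight $j$. We show that, when the weight stays at least $j$, each sparse visit costs a small power of $N_j$. A constant number of visits then outweighs the count. Define
\[
x_j=\min\{Kj^\alpha\tau,\,n\}\ \ge\ \tau .
\]
The term $(j/y)^\alpha$ is at least $1$ for $y\le j$ and at least $j/y$ for $y>j$. Therefore
\begin{equation}\label{eq:scale}
j^\alpha\tau_0\ge j\Big(1+\ln\frac{n+1}{j+1}\Big)\qquad(1\le j\le n).
\end{equation}
We have $N_j\le(3en/j)^j\le\big(6e\frac{n+1}{j+1}\big)^j$ and $N_j\le4^n$. With \eqref{eq:scale}, these give
\begin{equation}\label{eq:count}
N_j\le e^{3x_j}.
\end{equation}
Let $\mathsf H_{j,u}$ be the event that $w(\nu_v)\ge j$ for all $0\le v\le u$.

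\begin{lemma}\label{lem:dual}
Let $j,\ell\ge1$ be integers, let $Z_0\subseteq[n]$ have at least $2\ell$ elements, and let $u\ge80n\tau_0/\kappa$. For every $\nu$,
\[
\Prob_\nu\{\mathsf H_{j,u},\ \nu_u\text{ vanishes on }Z_0\}\le4^{-\ell}+\exp\Big(-\frac{\kappa\,u\,\min\{\ell,j\}^\alpha}{80n}\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi_Z(\nu)$ be the indicator that $\nu$ vanishes on $Z$, and let $P_e$ be the transition matrix given the edge $e$. If $e$ lies inside or outside $Z$, then $P_e\chi_Z=\chi_Z$. Now let $e=\{y,y'\}$ with $y\in Z$ and $y'\notin Z$. After the step, the entry at $y$ is zero with probability $1$ if $\nu_e=00$, and with probability $3/15$ otherwise. Hence
\[
P_e\chi_Z=\tfrac45\chi_{Z\cup\{y'\}}+\tfrac15\chi_{Z\setminus\{y\}} .
\]
These weights define a Markov chain $(Z_v)$ on subsets, with $P\chi_{Z_0}=\E\chi_{Z_1}$.

Let $I_j$ be multiplication by the indicator of $w(\nu)\ge j$. Then $I_j\chi_Z\le\mathbf 1\{|Z|\le n-j\}\,\chi_Z$. Since $P$ and $I_j$ preserve pointwise inequalities, induction on $u$ gives
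\[
\Prob_\nu\{\mathsf H_{j,u},\ \nu_u\text{ vanishes on }Z_0\}=\big((I_jP)^uI_j\chi_{Z_0}\big)(\nu)\le\Prob\{|Z_v|\le n-j\text{ for all }v\le u\}.
\]
The process $4^{-|Z_v|}$ is a martingale. So $|Z_v|$ ever falls to $\ell$ with probability at most $4^{-\ell}$. It remains to bound the probability that $\ell<|Z_v|\le n-j$ for all $v\le u$.

Put $i=\min\{\ell,j\}$, and define
\[
a_z=\frac18\Big(\frac{i}{\max\{i,\min\{z,n-z\}\}}\Big)^\alpha,\qquad\varphi(z)=\exp\Big(\sum_{z'=z}^{n-1}a_{z'}\Big).
\]
Then $a_z\le1/8$ and $a_{z-1}\le2a_z$. Also $0\le\ln\varphi(z)\le i^\alpha(1+2\tau_0)/8\le i^\alpha\tau_0$.

Suppose that $z=|Z_v|$ satisfies $\ell<z\le n-j$, and let $p$ be the probability that the next edge crosses the cut. Then $\min\{z,n-z\}\ge i$, so \eqref{eq:iso} gives $pa_z\ge\kappa i^\alpha/(8n)$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
\[
\frac{\E[\varphi(|Z_{v+1}|)\mid Z_v]}{\varphi(z)}\le1+p\Big(\frac45(e^{-a_z}-1)+\frac15(e^{2a_z}-1)\Big)\le1-\frac{pa_z}5\le1-\frac{\kappa i^\alpha}{40n}.
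\]
Since $\varphi\ge1$, the probability of staying in this range for $u$ steps is at most $\exp\big(i^\alpha\tau_0-\kappa i^\alpha u/(40n)\big)$. By the assumption on $u$, this is at most $\exp\big(-\kappa i^\alpha u/(80n)\big)$.
\end{proof}

\begin{lemma}\label{lem:sparse}
For $n$ large, every $\nu$, every $1\le j\le n$ and every $u\ge s$,
\[
\Prob_\nu\{\mathsf H_{j,u},\ \nu_u\text{ is sparse}\}\le2^{1-cx_j}.
\]
\end{lemma}

\begin{proof}
Put $r=\lceil2cx_j/b\rceil$ and $\ell=br/2$. Since $x_j\ge\ln n$, we have $cx_j\le\ell\le2cx_j$ for $n$ large. It follows that $\ell\le x_j$ and $r\le4cn/b\le\gamma L/2$.

Let $Z_0$ be the union of $r$ distinct blocks, chosen uniformly and independently of the chain. Then $|Z_0|\ge2\ell$. A fixed sparse string vanishes on $Z_0$ with probability at least $(\gamma/2)^r$, which is at least $2^{-\ell}$ by \eqref{eq:b}. So the probability in the statement is at most $2^\ell$ times the bound of Lemma~\ref{lem:dual}.

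Next, $K\min\{\ell,j\}^\alpha\tau\ge\ell$. For $\ell\le j$, this follows from \eqref{eq:scale} applied to $\ell$. For $\ell>j$, it follows from $Kj^\alpha\tau\ge x_j\ge\ell$. By the choice of $s$ in \eqref{eq:params}, the second term in Lemma~\ref{lem:dual} is then at most $e^{-2\ell}\le4^{-\ell}$. The probability is thus at most $2^\ell\cdot2\cdot4^{-\ell}\le2^{1-cx_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The sum in the theorem gives each path the weight $\prod_vP(\nu_{v-1},\nu_v)$. Take a union bound over the minimum weight $j\ge1$ along the path, a time $u\in[0,Js]$ at which it is attained, and the string $\nu_u$. Since $P$ is symmetric, the two parts of the path, read away from time $u$, are independent copies of the chain started at $\nu_u$.

Write $J=4q+1$, with $q=\lceil32/c\rceil$. One side of $u$ contains $2q$ consecutive complete epochs. Discard the constraints on the other side, and group these epochs into $q$ consecutive pairs. In each pair, the weight must stay at least $j$. The string must also be sparse at one of the $s+1$ times of the second epoch, all of which are at least $s$ steps from the start of the pair. By Lemma~\ref{lem:sparse}, this has probability at most $(s+1)2^{1-cx_j}$, whatever the string at the start of the pair. By the Markov property, the sum is at most
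\[
(Js+1)\sum_{j=1}^nN_j\big[(s+1)\,2^{1-cx_j}\big]^q .
\]
Since $s=O(n^2)$, both $Js+1$ and $2(s+1)$ are at most $n^3$ for $n$ large. Moreover $x_j\ge\min\{K\ln n,n\}$ and $cK=10$, so $n^3\le2^{cx_j/2}$ for $n$ large. The $q$-th power of the bracket is therefore at most $2^{-cqx_j/2}\le2^{-16x_j}\le e^{-11x_j}$. Using \eqref{eq:count} and $x_j\ge\tau\ge\ln n$, the sum is at most $n^4e^{-8\tau}\le e^{-4\tau}$.
\end{proof}

\end{document}
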